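\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ns}{{\rm ns}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Elliptic Calabi--Yau varieties stay elliptic]
{A short proof that elliptic Calabi--Yau varieties\\ stay elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a short proof of Koll\'ar's answer to the following
question, which Donagi raised in connection with F-theory.

\begin{ques}
Does an elliptic fibration on a Calabi--Yau manifold survive small
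deformations?
\end{ques}

Elliptic K3 surfaces and products of elliptic curves show that it need
not. These carry holomorphic 2-forms, and by \cite[Thm.3]{Kol15} so does
every counterexample.

\begin{thm}\label{smooth.thm}
If $X$ is an elliptic Calabi--Yau manifold and $H^2(X,\OO_X)=0$, then all
small deformations of $X$ are elliptic Calabi--Yau manifolds.
\end{thm}

The case of threefolds is due to Wilson \cite{Wil}. We prove the general
form \cite[Thm.31]{Kol15}, which allows log terminal singularities and a
torsion canonical class; see (\ref{main.thm}).

I know of two earlier proofs. Each uses a structure theorem to divide the
problem into cases.
\begin{itemize}
\item The proof in \cite{Kol15} studies the maximal rationally connected
fibration of the base. It relies on the splitting theorem of \cite{KL09},
on the description of the singularities of the base in \cite{Nak88} and on
the extension theorem of \cite{GKKP11}. Varieties covered by a product with
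an elliptic curve or with a K3 surface need separate arguments.
\item The proof in \cite{BDF+26} requires $X$ to be smooth, but it allows
fibers of any dimension. If $K_X\sim 0$ and $H^1(X,\OO_X)=0$, it uses
$T^1$-lifting and the global invariant cycle theorem. The remaining cases
go through the Beauville--Bogomolov decomposition, with separate arguments
for symplectic factors and for tori.
\end{itemize}

The proof given here has no cases and uses no structure theorem. Write
$X=Y/G$ where $Y$ is the index 1 cover, let $\sigma$ be a volume form on $Y$
and set $n=\dim X$. An obstruction to deforming the fibration gives a
holomorphic $(n-2)$-form $\beta$ on $Y$. Such forms may exist, but since we
are deforming $X$ and not just $Y$, the group $G$ acts on $\beta$ and on
$\sigma$ by the same character. Therefore
$$
\sigma\cdot\bar\beta\ \in\ H^{n-2}(Y,\omega_Y)^G\ \cong\ H^2(X,\OO_X)^*\ =\ 0,
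$$
and so $\beta=0$. Beyond standard facts on duality, Hodge theory,
resolutions and Hilbert schemes, we need only the general results on
direct images stated in (\ref{hdi.thm}).

Several ingredients come from earlier work. Lemma~\ref{lift.lem} is an
equivariant version of the criterion of \cite{Hor76} and
\cite[Prop.3.10]{BHPS13}. Viewing the obstruction as an $(n-2)$-form on the
base is an idea of \cite[Sec.5]{Kol15}. For smooth $X$ with $K_X\sim 0$, the
equality $h^{n-2,0}=h^{2,0}$ is also the last step of the main vanishing in
\cite{BDF+26}. Lemma~\ref{ext.lem} is a special case of the extension
theorem of \cite{KS21}. We prove it directly, using a cut-off that is
familiar from pluripotential theory; cf.\ \cite{Sib85}. The simplification
comes from this direct proof and, above all, from keeping track of $G$.

\section{Elliptic fibrations and index 1 covers}

We work over $\CC$. The smooth locus of a variety $V$ is denoted by
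$V^{\ns}$.

\begin{defn}\label{cy.defn}
A {\it Calabi--Yau variety} is a normal, projective, log terminal variety
$X$ whose canonical class is torsion. An {\it elliptic fibration} is a
morphism $g:X\to B$ onto a normal, projective variety such that
$g_*\OO_X=\OO_B$ and the general fiber is a smooth curve of genus 1. We call
$X$ {\it elliptic} if it has such a fibration. For curves there is nothing
to prove, so we assume that $n:=\dim X\geq 2$.

Let $\pi:Y\to X$ be the {\it index 1 cover}. It is Galois with a finite
cyclic group $G$ and \'etale over $X^{\ns}$. Moreover $\omega_Y\cong\OO_Y$ and
$Y$ has rational singularities, so it is Cohen--Macaulay
\cite[5.19--5.22]{KM98}. The Stein factorization of $g\circ\pi$ gives a
diagram
$$
\begin{array}{ccc}
Y & \stackrel{\pi}{\longrightarrow} & X\\
f\downarrow\hphantom{f} && \hphantom{g}\downarrow g\\
C & \longrightarrow & B.
\end{array}
$$
Here $f_*\OO_Y=\OO_C$, the group $G$ acts on $C$, the map $f$ is equivariant
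and $B=C/G$. Since $Y$ is normal, the general fiber of $f$ is a smooth,
connected curve.
\end{defn}

\begin{say}[Calabi--Yau deformations]\label{def.say}
A {\it deformation} of $X$ is a flat, proper morphism
${\mathbf X}\to(0\in S)$ with an identification $X_0=X$. The base is a
Noetherian $\CC$-scheme or a complex space, and $0$ is a $\CC$-point. Fibers
always mean geometric fibers. To {\it shrink} $S$ is to replace it by an
\'etale or analytic neighborhood of $0$; statements about {\it small}
deformations allow this.

As in \cite[29]{Kol15}, a deformation is {\it Calabi--Yau} if its fibers are
Calabi--Yau varieties and $\pi$ extends to an $S$-morphism
${\mathbf Y}\to{\mathbf X}$, where ${\mathbf Y}$ is a deformation of $Y$.
(There $S$ is reduced and the two conditions are equivalent forms of the
definition. We use only the second one to extend $g$, and $S$ need not be
reduced.)

If $X$ is smooth and $H^2(X,\OO_X)=0$, then every small deformation is
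Calabi--Yau. Indeed, $\pi$ extends since it is \'etale, the volume form of
$Y$ extends since Hodge numbers are locally constant, and an ample line
bundle on $X$ extends since $H^2(X,\OO_X)=0$.

Below, $A$ always denotes a local Artin $\CC$-algebra with maximal ideal
$\mm$ and residue field $\CC$. Let $Y_A\to X_A$ be a deformation of $\pi$ over
$A$. Over $X^{\ns}$ it is \'etale, so there the $G$-action lifts uniquely to
an action with quotient $X_A$. Regular functions on open subsets of $X_A$
and $Y_A$ extend uniquely across closed sets of codimension $\geq 2$; this
follows from normality and flatness by induction on the length of $A$. Hence
$G$ acts on all of $Y_A$ and $X_A=Y_A/G$.
\end{say}

\section{Deforming the fibration}

By (\ref{def.say}), the next result contains Theorem \ref{smooth.thm}.

\begin{thm}\label{main.thm}
Let $X$ be a Calabi--Yau variety with $H^2(X,\OO_X)=0$, let $g:X\to B$ be an
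elliptic fibration and ${\mathbf X}\to(0\in S)$ a Calabi--Yau deformation.

Then, after shrinking $S$, the map $g$ extends to an $S$-morphism
${\mathbf g}:{\mathbf X}\to{\mathbf B}$, where ${\mathbf B}\to S$ is a
projective deformation of $B$, and every $g_s:X_s\to B_s$ is an elliptic
fibration. In particular, every $X_s$ is an elliptic Calabi--Yau variety.
\end{thm}

Proof. Let $\OO_{S,0}\to A$ be a local homomorphism and $Y_A\to X_A$ the
induced deformation of $\pi$. By (\ref{van.prop}.2) we can apply
(\ref{lift.lem}), so $f_*\OO_{Y_A}$ is the structure sheaf of a deformation
$C_A$ of $C$. Taking $G$-invariants is the projection to a direct summand,
so it preserves flatness and commutes with base change. Thus $B_A:=C_A/G$ is
a deformation of $B$. Its structure sheaf is $g_*\OO_{X_A}$, and $g$ extends
to $X_A\to B_A$.

To pass from Artin rings to $S$, fix an embedding $B\subset\PP^N$ such that
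$H^1(B,\OO_B(1))=0$. Let $P\to S$ be the space whose $T$-points, for $T\to S$,
are the pairs consisting of a closed subspace $B'\subset\PP^N_T$, flat over
$T$, and a $T$-morphism $g':{\mathbf X}\times_ST\to B'$. This is a space of
morphisms over $S\times\operatorname{Hilb}(\PP^N)$. It exists as an algebraic
space locally of finite type over $S$ \cite[Sec.6]{Art69}, or as a complex
space \cite{Pou69}.

We check the infinitesimal criterion for smoothness of $P\to S$ at $(B,g)$.
Take $0\neq t\in\mm$ with $t\mm=0$, set $A':=A/(t)$ and let $(B',g')$ be a
pair over $A'$ that deforms $(B,g)$. A morphism between two deformations of
$B$ that is the identity on $B$ is an isomorphism. Thus
$\OO_{B'}\to g_*\OO_{X_{A'}}$ identifies $g'$ with $X_{A'}\to B_{A'}$, and
likewise $B_{A'}=B_A\times_AA'$. So we only need to extend the embedding
$B_{A'}\subset\PP^N_{A'}$ to $B_A$. The line bundle $\OO(1)$ extends since
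$H^2(B,\OO_B)=0$ by (\ref{van.prop}.1). The $N+1$ coordinate sections extend
since $H^1(B,\OO_B(1))=0$, and they define a closed embedding by Nakayama's
lemma.

Hence $P\to S$ is smooth at $(B,g)$. After shrinking $S$ it has a section
through this point, and this is the required
${\mathbf g}:{\mathbf X}\to{\mathbf B}$.

Finally, shrink $S$ so that all the $X_s$ and $B_s$ are normal and
connected. Let $b\in B$ be a general point. By the fiberwise flatness
criterion, ${\mathbf g}$ is smooth along $g^{-1}(b)$. Being proper, it is a
smooth family of connected curves of genus 1 over a neighborhood of $b$ in
${\mathbf B}$. The flat map ${\mathbf B}\to S$ is open, so this neighborhood
meets $B_s$ for all $s$ near $0$. For such $s$ the map $g_s$ is surjective
and its general fiber is a smooth, connected curve of genus 1. Since $B_s$
is normal, Stein factorization shows that $(g_s)_*\OO_{X_s}=\OO_{B_s}$.
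\qed
\medskip

The first step used the following lifting criterion.

\begin{lem}\label{lift.lem}
Let $f:Y\to C$ be a proper, $G$-equivariant morphism of varieties such that
$f_*\OO_Y=\OO_C$. Assume that every $G$-equivariant $\CC$-derivation
$\OO_C\to R^1f_*\OO_Y$ is zero. Let $Y_A$ be a deformation of $Y$ over $A$ to
which the $G$-action extends $A$-linearly. Then $f_*\OO_{Y_A}$ is the
structure sheaf of a deformation $C_A$ of $C$.
\end{lem}

Proof. We use induction on the length of $A$, the case $A=\CC$ being clear.
Take $0\neq t\in\mm$ with $t\mm=0$ and set $A':=A/(t)$. Pushing forward
$0\to\OO_Y\stackrel{t}{\to}\OO_{Y_A}\to\OO_{Y_{A'}}\to 0$ gives an exact
sequence of sheaves of $A$-modules
$$
0\to\OO_C\stackrel{t}{\longrightarrow} f_*\OO_{Y_A}\longrightarrow
\OO_{C_{A'}}\stackrel{\delta}{\longrightarrow} R^1f_*\OO_Y,
$$
and all the maps are $G$-equivariant. If $u$ is a local section of
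$\OO_{C_{A'}}$ and the $u_i$ are local lifts of $u$ to $Y_A$, then $\delta(u)$
is the class of the cocycle $(u_i-u_j)/t$. The identity
$$
u_iv_i-u_jv_j=u_i(v_i-v_j)+v_j(u_i-u_j)
$$
shows that $\delta$ is a derivation. Its target is killed by $\mm$, so it
factors through $\OO_{C_{A'}}/\mm\OO_{C_{A'}}=\OO_C$. Thus $\delta=0$ by
assumption.

Therefore $f_*\OO_{Y_A}$ maps onto $\OO_{C_{A'}}$, with kernel
$t\cdot f_*\OO_{Y_A}\cong (t)\otimes_{\CC}\OO_C$. So it defines a scheme
$C_A$, which is flat over $A$ by the local criterion of flatness. \qed

\section{Vanishing of the obstructions}

\begin{prop}\label{van.prop}
With the notation of (\ref{cy.defn}), assume that $H^2(X,\OO_X)=0$. Then
\begin{enumerate}
\item $H^2(B,\OO_B)=0$ and
\item every $G$-equivariant $\CC$-derivation $\delta:\OO_C\to R^1f_*\OO_Y$ is
zero.
\end{enumerate}
\end{prop}

Proof. Since $\omega_Y\cong\OO_Y$, the map $\OO_C\to Rf_*\OO_Y$ has a left
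inverse by (\ref{hdi.thm}.2). Hence $C$ has rational singularities by
(\ref{hdi.thm}.3), and
$$
H^2(B,\OO_B)=H^2(C,\OO_C)^G\subset H^2(Y,\OO_Y)^G=H^2(X,\OO_X)=0.
$$
This proves (1).

For (2), consider the trace map $\tr:R^1f_*\omega_Y\to\omega_C$ of duality
theory. It is $G$-equivariant. Over a dense open set $f$ is a smooth family
of connected curves, so there $\tr$ is an isomorphism. By (\ref{hdi.thm}.1)
it is therefore injective.

Let $\sigma$ be a generator of $\omega_Y$ and define the character $\chi$ of
$G$ by $\gamma^*\sigma=\chi(\gamma)\sigma$. The map
$u\mapsto\tr\bigl(\sigma\cdot\delta(u)\bigr)$ is a derivation
$\OO_C\to\omega_C$. Since $\dim C=n-1$, there is a unique regular
$(n-2)$-form $\alpha$ on $C^{\ns}$ such that
$$
\tr\bigl(\sigma\cdot\delta(u)\bigr)=du\wedge\alpha
\quad\mbox{for every local function $u$.}
$$
As $\tr$ and $\delta$ are equivariant, $\gamma^*\alpha=\chi(\gamma)\alpha$. As
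$\tr$ is injective and $\omega_C$ is torsion free, it is enough to show that
$\alpha=0$.

By (\ref{ext.lem}), $\alpha$ is regular on a projective resolution $C'$ of
$C$. Let $Y'\to Y$ be a $G$-equivariant projective resolution. The dominant
rational map $Y'\dashrightarrow C'$ is defined outside a set of codimension
$\geq 2$, so $\alpha$ pulls back to a holomorphic form $\beta$ on $Y'$. Its
complex conjugate defines a class
$$
\bar\beta\in H^{n-2}(Y',\OO_{Y'})=H^{n-2}(Y,\OO_Y),
$$
where the equality holds since $Y$ has rational singularities. The group $G$
acts on $\bar\beta$ by $\bar\chi=\chi^{-1}$, hence
$\sigma\cdot\bar\beta\in H^{n-2}(Y,\omega_Y)^G$. By Serre duality this space
is dual to $H^2(Y,\OO_Y)^G=0$. Thus the class $\bar\beta$ is zero. Hodge
symmetry on $Y'$ gives that $\beta=0$, and so $\alpha=0$. \qed
\medskip

We have used two auxiliary results. In the first one, the three parts are
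\cite[Thm.2.1]{Kol86a}, \cite[Thm.3.1]{Kol86b} and \cite[Thm.1]{Kov00}.
(Parts (1) and (2) are stated there for smooth $Y$. Apply them to a
resolution $r:Y'\to Y$ and use that $Rr_*\omega_{Y'}=\omega_Y$.)

\begin{thm}\label{hdi.thm}
Let $f:Y\to C$ be a surjective morphism of projective varieties, where $Y$
has rational singularities.
\begin{enumerate}
\item The sheaves $R^if_*\omega_Y$ are torsion free.
\item $Rf_*\omega_Y\cong\bigoplus_iR^if_*\omega_Y[-i]$ in the derived category
of $C$.
\item If $\OO_C\to Rf_*\OO_Y$ has a left inverse in the derived category, then
$C$ has rational singularities. \qed
\end{enumerate}
\end{thm}

The second one is an application of Stokes' theorem.

\begin{lem}\label{ext.lem}
Let $C$ be a projective variety of dimension $k\geq 1$ with rational
singularities and $p:C'\to C$ a projective resolution. Then every regular
$(k-1)$-form $\alpha$ on $C^{\ns}$ is regular on $C'$.
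\end{lem}

Proof. View $\alpha$ as a rational form on $C'$. Since
$p_*\omega_{C'}=\omega_C$, the $k$-form $d\alpha$ is regular on $C'$, and
$du\wedge\alpha$ is regular on $p^{-1}(V)$ for every open $V\subset C$ and
$u\in\OO_C(V)$. A nonzero holomorphic form on a smooth projective variety is
not exact on any dense Zariski open set \cite[3.2.13--14]{Del71}. Hence
$d\alpha=0$.

Let $H$ be the pull-back of a hyperplane class of $C\subset\PP^N$ and
$\eta\in c_1(H)$ the pull-back of the Fubini--Study form. Since $H$ is big,
after a Veronese re-embedding we can write $H\sim M+E$, where $M$ is ample
and $E$ is an effective divisor containing the poles of $\alpha$. Choose a
K\"ahler form $\theta\in c_1(M)$ and a metric on $\OO_{C'}(E)$ with Chern form
$\eta-\theta$. Let $s_E$ be the section defining $E$, and set
$\varphi:=\log|s_E|^2$ and $U:=C'\setminus E$. Then $\varphi$ tends to
$-\infty$ along $E$ and, writing $dd^c=\frac{i}{2\pi}\partial\bar\partial$, we
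have $\theta=\eta+dd^c\varphi$ on $U$.

The form $T:=i^{(k-1)^2}\alpha\wedge\bar\alpha$ is closed on $U$, and its
product with a semipositive $(1,1)$-form is $\geq 0$. In affine coordinates
$u_j$ on $\PP^N$, the form $\eta$ is a combination of the
$du_j\wedge d\bar u_l$ with smooth coefficients. Since the $du_j\wedge\alpha$
are regular, $T\wedge\eta$ is smooth on all of $C'$. In particular, its
integral is finite.

Fix a smooth, convex function $\rho$ such that $\rho(x)=0$ for $x\leq -1$ and
$\rho(x)=x$ for $x\geq 1$; thus $0\leq\rho'\leq 1$. The function
$\varphi_m:=\rho(\varphi+m)$ has compact support in $U$. The form
$$
\eta+dd^c\varphi_m=(1-\rho')\,\eta+\rho'\,\theta+
\rho''\,\tfrac{i}{2\pi}\,\partial\varphi\wedge\bar\partial\varphi
$$
is semipositive, and it equals $\theta$ where $\varphi>1-m$. By Stokes'
theorem,
$$
\int_{\{\varphi>1-m\}}T\wedge\theta\ \leq\
\int_UT\wedge(\eta+dd^c\varphi_m)\ =\ \int_UT\wedge\eta\ <\ \infty.
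$$
Now $T\wedge\theta$ is a positive constant times
$|\alpha|^2_{\theta}\,\theta^k$. Letting $m\to\infty$, we see that $\alpha$ is
square integrable on $C'$. Hence it has no poles. \qed

\section{An example}

The group action cannot be left out of (\ref{van.prop}.2), even for smooth
surfaces.

\begin{exmp}
Let $g:X\to\PP^1$ be an elliptic Enriques surface. Then $H^2(X,\OO_X)=0$ and
$f:Y\to C\cong\PP^1$ is an elliptic K3 surface. We have
$R^1g_*\OO_X\cong\OO_{\PP^1}(-1)$ and $R^1f_*\OO_Y\cong\OO_{\PP^1}(-2)$, so
$$
\dim\Hom\bigl(\Omega_B,R^1g_*\OO_X\bigr)=2
\quad\mbox{and}\quad
\dim\Hom\bigl(\Omega_C,R^1f_*\OO_Y\bigr)=1.
$$
Thus the usual, non-equivariant criterion applies neither to $g$ nor to $f$.
For $f$, the form $\alpha$ is a constant, hence $G$-invariant, while the
Enriques involution sends $\sigma$ to $-\sigma$. So no nonzero derivation is
equivariant.
\end{exmp}

\end{document}
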